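\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\Da}{\partial_t^\alpha}
\newcommand{\one}{\mathbf 1_+}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}

\begin{document}

\title[Optimal rates for time-fractional homogenization]{Optimal rates of convergence for homogenization of time-fractional Hamilton--Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal exponents in periodic homogenization of coercive Hamilton--Jacobi equations with a Caputo time derivative of any order $\al\in(0,1)$. In dimension $n\ge2$ the exponent is $1/2$ for convex Hamiltonians, so the classical rate $O(\ep)$ fails, and it is $1/3$ in general. In dimension one the two exponents are $1$, up to a logarithm, and $1/2$.
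\end{abstract}

\maketitle

\section{Introduction}

The periodic homogenization of coercive Hamilton--Jacobi equations goes back to \cite{LPV}, and the first error estimate, of order $\ep^{1/3}$, to \cite{CDI}. For convex Hamiltonians, after \cite{MTY,C}, Tran and Yu \cite{TY} reached the optimal order $\ep$ by means of Burago's curve cutting lemma \cite{B}. Han and Jang \cite{HJ} allowed a slow variable, which they freeze on time intervals of length $\sqrt\ep$. Mitake and Ni \cite{MN} then treated weakly coupled systems: they freeze the coupling, apply the scalar estimate, and recover the coupled problem by iteration. Both of these papers obtain $O(\sqrt\ep)$. See \cite{RT,CRT} for equations that are nonlocal in space, and \cite[Remark 1.3]{LWZ} for references to recent work on the nonconvex case.

Our subject is the equation with memory
\begin{equation}\label{E}\tag{E$_\ep$}
\begin{cases}
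\Da u^\ep+H\big(\tfrac x\ep,Du^\ep\big)=0&\text{in }\R^n\times(0,\infty),\\
u^\ep(\cdot,0)=\varphi&\text{on }\R^n,
\end{cases}
\end{equation}
where $\ep,\al\in(0,1)$ and
\[
\Da f(t)=\frac1{\Gamma(1-\al)}\int_0^t(t-s)^{-\al}f'(s)\,ds
\]
is the Caputo derivative. Our standing assumptions are:
\begin{itemize}
\item[(H1)] $H\in C(\T^n\times\R^n)$ is locally Lipschitz in $p$, uniformly in $y\in\T^n$;
\item[(H2)] $\min_yH(y,p)\to\infty$ as $|p|\to\infty$;
\item[(H3)] $\varphi$ is bounded and Lipschitz.
\end{itemize}
We write $e_1,\dots,e_n$ for the standard basis, $r_+=\max\{r,0\}$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. BUC stands for bounded and uniformly continuous.

Equations of this type describe controlled motion interrupted by long waiting times \cite{KV}. Their viscosity theory was developed in \cite{GN,ToY}. The closest work to ours is that of Mitake and Sato \cite{MS}. They proved that \eqref{E} homogenizes, and adapted the method of \cite{CDI} to obtain an algebraic rate whose exponent does not exceed $1/3$. As far as we know, the optimal exponent has remained open for every $\al\in(0,1)$. In the convex case it was not known whether the exponent $1$ of \cite{TY} persists, or even whether $1/3$ can be improved.

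\begin{definition}
For $p\in\R^n$, the effective Hamiltonian $\bar H(p)$ is the only constant for which $H(y,p+Dv)=\bar H(p)$ has a viscosity solution on $\T^n$.
\end{definition}

The limit problem is
\begin{equation}\label{E0}\tag{$\bar{\mathrm E}$}
\Da\bar u+\bar H(D\bar u)=0\quad\text{in }\R^n\times(0,\infty),\qquad\bar u(\cdot,0)=\varphi .
\end{equation}
We begin with convex Hamiltonians.

\begin{theorem}\label{thm1}
Assume {\rm(H1)--(H3)} and that $H$ is convex in $p$. There is $C>0$, depending only on $n$, $H$ and $\|D\varphi\|_\infty$, such that for all $x\in\R^n$ and $t>0$
\begin{equation}\label{r1}
|u^\ep(x,t)-\bar u(x,t)|\le C\sqrt{\ep t^\al}.
\end{equation}
If $n=1$, then also
\begin{equation}\label{r2}
|u^\ep(x,t)-\bar u(x,t)|\le C\ep\log(2+t^\al/\ep).
\end{equation}
\end{theorem}

The proof of \eqref{r1} follows the plan of \cite{MN}. By formula \eqref{mar} below, \eqref{E} is a weakly coupled system of stationary equations indexed by $t$. We freeze the coupling, use the estimate for the uncoupled equation, and iterate. The difficulty is that the constants in \cite{MN} grow with the strength of the coupling, which here is infinite.

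We therefore freeze the memory by letting it act alone, for an auxiliary time $h$, through its semigroup $P_h$. Let $S_h$ be the semigroup of the equation without memory. Convexity gives
\[
P_hS_hu\le u\le S_hP_hu
\]
up to an error caused by the initial condition. The powers of $P_hS_h$ and of $S_hP_h$ differ only in their first and last factors. Hence the freezing error $O(h)$ is paid a bounded number of times, while each step costs $O(\ep)$ by \cite{TY}. The two inequalities are analogues of the classical wait-and-see and here-and-now bounds of stochastic programming \cite{Ma}. A related use of subordination appears in \cite{CDMI}.

Both exponents in Theorem \ref{thm1} are optimal, even for analytic and uniformly convex Hamiltonians. Part (a) of the next example has two disjoint lanes of cheap motion, in the spirit of Hedlund's example \cite{He}.

\begin{example}\label{ex1}
Let $\ep\le t^\al\le1$.
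\begin{itemize}
\item[(a)] Let $n\ge2$, $H(y,p)=\frac12|p+\cos(2\pi y_n)e_1|^2-\frac12$ and $\varphi(x)=\min\{|x|,1\}$. There is $c_\al>0$, depending only on $\al$, such that
\[
u^\ep(0,t)-\bar u(0,t)\ge c_\al\sqrt{\ep t^\al}-\ep/10 .
\]
\item[(b)] Let $n=1$, $H(y,p)=\frac12p^2-\cos^2(\pi y)$ and $\varphi=0$. Then $u^\ep(0,t)-\bar u(0,t)\ge\ep/10$.
\end{itemize}
\end{example}

We now drop convexity.

\begin{theorem}\label{thm2}
Assume {\rm(H1)--(H3)}. Put $\gamma_1=1/2$ and $\gamma_n=1/3$ for $n\ge2$. There is $C>0$, depending only on $n$, $H$ and $\|D\varphi\|_\infty$, such that for all $x\in\R^n$ and $t>0$
\[
|u^\ep(x,t)-\bar u(x,t)|\le C\,\ep^{\gamma_n}\,t^{\al(1-\gamma_n)} .
\]
\end{theorem}

The proof uses the approximate correctors of \cite{CDI} and, as in \cite{MS}, does not double the time variable. It also uses a Lipschitz estimate that is uniform in $\ep$, $\al$ and $t$ (Lemma \ref{reg}). Again the exponents cannot be improved.

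\begin{example}\label{ex2}
Let $\varphi(x)=\min\{|x|,1\}$. There are Lipschitz Hamiltonians satisfying (H1) and (H2) with the following properties for all $\al\in(0,1)$ and $t>0$.
\begin{itemize}
\item[(a)] If $n\ge3$, there is $H$ such that
\[
\liminf_{\ep\to0}\ep^{-1/3}\big(u^\ep(0,t)-\bar u(0,t)\big)>0.
\]
\item[(b)] If $n\in\{1,2\}$ and $\omega$ is any positive function with $\omega(0+)=0$, there is $H$ such that
\[
\limsup_{\ep\to0}\frac{u^\ep(0,t)-\bar u(0,t)}{\ep^{\gamma_n}\omega(\ep)}=\infty .
\]
\end{itemize}
\end{example}

The optimal exponents are thus independent of $\al\in(0,1)$:
\[
\begin{array}{c|cc}
&n=1&n\ge2\\ \hline
H\text{ convex}&1\ \text{(up to a logarithm)}&1/2\\
H\text{ general}&1/2&1/3
\end{array}
\]

Finally, the rate $O(\sqrt\ep)$ survives a slow variable and a nonlinear coupling that need not be monotone. Consider
\begin{equation}\label{S}\tag{S$_\ep$}
\Da u_i^\ep+H_i\Big(x,\frac x\ep,Du_i^\ep,\bu^\ep\Big)=0\quad\text{in }\R^n\times(0,T],\qquad u^\ep_i(\cdot,0)=\varphi_i,
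\end{equation}
for $i=1,\dots,m$. Let $(\bar{\mathrm S})$ be the same system with the effective Hamiltonians $\bar H_i(x,p,\bu)$, computed with $x$ and $\bu$ fixed. We give $\R^m$ the maximum norm.

\begin{theorem}\label{thm3}
Let each $H_i$ be BUC on $\R^n\times\T^n\times B(0,R)\times\R^m$ for all $R$, convex in $p$, globally Lipschitz in $x$, and $\Theta$-Lipschitz in $\bu$. Suppose that $H_i(x,y,p,\mathbf0)\to\infty$ uniformly as $|p|\to\infty$, and that each $\varphi_i$ is bounded and Lipschitz. Then \eqref{S} and $(\bar{\mathrm S})$ have unique BUC solutions $\bu^\ep$ and $\bar\bu$, and
\[
|\bu^\ep-\bar\bu|\le C\sqrt\ep\quad\text{on }\R^n\times[0,T],
\]
with $C$ independent of $\ep$.
\end{theorem}

\begin{remark}
We do not know whether the logarithm in \eqref{r2} is necessary. Our constant $c_\al$ in Example \ref{ex1} tends to $0$ as $\al\to1$, in agreement with \cite{TY}.
\end{remark}

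Section \ref{sec:pre} collects the tools that we need for the Caputo derivative. Sections \ref{sec:1}, \ref{sec:2} and \ref{sec:3} contain the proofs of the three theorems. Each example is verified after the corresponding theorem.

\section{Preliminaries}\label{sec:pre}

Fix $T>0$. Functions of $t\in[0,T]$ are extended by $f(t)=f(0)$ for $t<0$. We use the Caputo derivative in the form
\begin{equation}\label{mar}
\Da f(t)=\frac{\al}{\Gamma(1-\al)}\int_0^\infty\frac{f(t)-f(t-r)}{r^{1+\al}}\,dr .
\end{equation}
It vanishes for $t\le0$ and is nonnegative at a global maximum. Let $\one$ be the indicator function of $(0,\infty)$ and put
\[
\tau(t)=t_+^\al/\Gamma(1+\al).
\]
Then $\Da\tau=\one$ and $t_+^\al\le\tau(t)\le2t_+^\al$.

Call $F(x,t,p)$ \emph{admissible} if it is BUC on $\R^n\times[0,T]\times B(0,R)$ for every $R$, and consider
\begin{equation}\label{F}
\Da u+F(x,t,Du)=0\quad\text{in }\R^n\times(0,T].
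\end{equation}
A bounded upper semicontinuous function $u$ on $\R^n\times[0,T]$ is a \emph{subsolution} if
\[
\Da u(x,t)+F(x,t,D\psi(x,t))\le0
\]
whenever $\psi\in C^1$ and $u-\psi$ has a local maximum at $(x,t)$ with $t>0$. At such a point the integral \eqref{mar} exists in $(-\infty,\infty]$. Supersolutions and solutions are defined accordingly. This is one of the equivalent forms of the usual viscosity definition \cite{GN,ToY}. We include the short proof of the comparison principle in the form that we use.

\begin{lemma}\label{cp}
Let $F$ be admissible. Let $u$ be a subsolution and $v$ a supersolution of \eqref{F}, with $u(\cdot,0)=v(\cdot,0)=\varphi$. If $F$ is BUC, or if one of $u,v$ is Lipschitz in $x$ uniformly in $t$, then $u\le v$.
\end{lemma}

\begin{proof}
Otherwise $\sup(u-v-\kappa\tau)>0$ for some $\kappa>0$. For small $\gamma,\eta>0$, maximize
\[
u(x,t)-\kappa\tau(t)-v(z,s)-\frac{|x-z|^2+|t-s|^2}{2\eta}-\gamma\langle x\rangle
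\]
over $x,z\in\R^n$ and $t,s\le T$. As $\eta\to0$, the maximum points approach diagonal points at which $u-v>0$. Hence $t,s>0$ for small $\eta$. Shifting both times by $-r$ and using \eqref{mar}, we get $\Da u(x,t)-\kappa\ge\Da v(z,s)$. With $p=(x-z)/\eta$, this gives
\[
\kappa\le F(z,s,p)-F(x,t,p+\gamma D\langle x\rangle).
\]
Either $F$ is BUC or $p$ stays bounded. Letting $\eta\to0$ and then $\gamma\to0$, we reach a contradiction.
\end{proof}

We quote Perron's method from \cite{GN,ToY}: if $F$ is BUC and \eqref{F} has a continuous subsolution and a continuous supersolution, both equal to $\varphi$ at $t=0$, then there is a continuous solution between them.

For $C_0>0$ and $\Theta\ge0$ put
\begin{equation}\label{G}
\tau_k(t)=\frac{t_+^{k\al}}{\Gamma(1+k\al)},\qquad G=C_0\sum_{k\ge1}\Theta^{k-1}\tau_k,\qquad g=C_0+\Theta G ,
\end{equation}
with $\tau_0=1$. For $t>0$ we have $\Da\tau_{k+1}=\tau_k$, and so $\Da G=g$.

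\begin{lemma}\label{reg}
Let $F$ be admissible and uniformly coercive in $p$. Suppose that $|F(x,0,p)|\le C_0$ for $|p|\le\|D\varphi\|_\infty$, and that
\[
|F(x,t,p)-F(x,t',p)|\le|g(t)-g(t')|.
\]
Then \eqref{F} has a unique solution $u$ with $u(\cdot,0)=\varphi$. It satisfies
\[
|u(x,t)-u(x,t')|\le|G(t)-G(t')|,\qquad|\Da u|\le g,\qquad|Du|\le L,
\]
where $L\ge\|D\varphi\|_\infty$ is any number such that $F>g(T)$ for $|p|>L$. Moreover, $\Da u$ is continuous for $t>0$, and for each $t\in(0,T]$ the function $u(\cdot,t)$ is a viscosity solution of
\begin{equation}\label{slice}
F(x,t,Du)=-\Da u(x,t)\quad\text{in }\R^n .
\end{equation}
\end{lemma}

\begin{proof}
First replace $F$ by $F^*=\min\{F,g(T)+1\}$, which is BUC. The functions $\varphi-G$ and $\varphi+G$ are a subsolution and a supersolution. So there is a solution $u$ with $|u-\varphi|\le G$.

For $r\in(0,T)$ and $t\le T-r$, put
\[
w(x,t)=u(x,t+r)-G(t+r)+G(t).
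\]
Since $\Da G=g$, the hypothesis on $F$ shows that $w$ satisfies the subsolution inequality for $t>0$, with \eqref{mar} computed from all the past values of $w$. For $t\le0$ we have $w\le\varphi$. Redefining $w=\varphi$ for $t\le0$ preserves upper semicontinuity and can only decrease \eqref{mar} at positive times. Lemma \ref{cp} gives $w\le u$. This and the symmetric argument prove the estimate in time.

Thus $|u_t|\le G'$, and the integral definition of the Caputo derivative gives $|\Da u|\le\Da G=g$. Dominated convergence in \eqref{mar} gives the continuity of $\Da u$ for $t>0$.

If $u(\cdot,t_0)-\psi$ has a strict local maximum, test with $\psi(x)+(t-t_0)^2/\eta$ and let $\eta\to0$. Argue likewise at a minimum. This proves \eqref{slice} for $F^*$. In particular $F^*(x,t,Du)\le g(T)$, so $F=F^*$ at every upper test gradient, and $|Du|\le L$. Since $F\ge F^*$, the function $u$ solves both equations with $F$ in place of $F^*$. Uniqueness follows from Lemma \ref{cp}.
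\end{proof}

Recall that $\min_yH\le\bar H\le\max_yH$. Recall also that $\bar H$ is locally Lipschitz, and convex if $H$ is \cite{Tr}. Lemma \ref{reg} with $\Theta=0$ therefore applies to \eqref{E} and \eqref{E0}. It gives
\begin{equation}\label{basic}
|Du^\ep|,\ |D\bar u|\le L,\qquad|u^\ep-\bar u|\le2C_0\tau,
\end{equation}
with $L$ and $C_0$ depending only on $H$ and $\|D\varphi\|_\infty$.

Next we introduce the semigroup generated by the memory. For $s>0$, let $\nu_s$ be the one-sided stable density, that is, the probability density on $(0,\infty)$ with Laplace transform $e^{-s\la^\al}$. Set $P_0f=f$ and
\[
P_sf(t)=\int_0^\infty f(t-r)\nu_s(r)\,dr .
\]
Let $\mathcal D$ be the set of functions $f$ on $(-\infty,T]$ such that $|f(t)-f(t')|\le K|\tau(t)-\tau(t')|$ for some $K$.

\begin{lemma}\label{semi}
If $f\in\mathcal D$, then $P_sf\in\mathcal D$, and $P_sf(t)$ is continuous in $(t,s)$. For $s>0$,
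\[
\partial_sP_sf=-P_s\Da f=-\Da P_sf .
\]
The function $\beta_s:=s-\tau+P_s\tau$ equals $\int_0^s(1-P_r\one)\,dr$. For $t>0$ and $s,h>0$,
\begin{equation}\label{beta}
(\partial_s+\Da)\beta_s=0,\qquad 0\le\beta_h\le h(\one-P_h\one),\qquad\sum_{k\ge0}P_h^k\one\le1+\frac\tau h .
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $f(0)=0$ and extend $f$ by a constant beyond $T$. The Laplace transform of $\tau'$ is $\la^{-\al}$, so $\tau'=\int_0^\infty\nu_r\,dr$. Hence $\nu_s*\tau'\le\tau'$, which gives $P_sf\in\mathcal D$.

The function $\Da f$ is bounded and has Laplace transform $\la^\al\hat f(\la)$. Comparing transforms gives
\[
\Da P_sf=P_s\Da f,\qquad f-P_sf=\int_0^sP_r\Da f\,dr .
\]
These identities hold pointwise, since all terms are continuous in $t>0$. The scaling $\nu_s(r)=s^{-1/\al}\nu_1(s^{-1/\al}r)$ gives the continuity of $P_sf(t)$. It also shows that $s\mapsto\nu_s$ is continuous in $L^1$ for $s>0$, so we may differentiate the second identity.

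Taking $f=\tau$, we obtain $\tau-P_s\tau=\int_0^sP_r\one\,dr$ and the equation for $\beta_s$. The inequalities in \eqref{beta} follow because $P_r\one$ is nonincreasing in $r$ and $\int_0^\infty P_r\one\,dr\le\tau$.
\end{proof}

The next lemma reduces an upper bound to a construction that does not involve time. We fix $R=L+1$, and write $D^-$ for the viscosity subdifferential.

\begin{lemma}\label{kernel}
Let $\sigma\in\{1,-1\}$ and $\delta,\kappa\ge0$. Let $\Psi$ be Lipschitz on $\R^{2n}$, with $\Psi(x,x)\le\delta$ and $\Psi(x,z)\ge R|x-z|-\delta$. Suppose that
\begin{equation}\label{ker}
\sigma\big(H(x/\ep,\sigma a)-\bar H(-\sigma b)\big)\ge-\kappa\qquad\text{for all }(a,b)\in D^-\Psi(x,z).
\end{equation}
Then $\sigma(u^\ep-\bar u)\le2\delta+\kappa\tau$.
\end{lemma}

\begin{proof}
Let $\sigma=1$. The other case follows by exchanging the roles of the two solutions. Fix $\kappa'>\kappa$ and maximize
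\[
u^\ep(x,t)-\bar u(z,t)-\Psi(x',z')-\frac{|x-x'|^2+|z-z'|^2}{2\eta}-\eta\langle z\rangle-\kappa'\tau(t)
\]
over $\R^{4n}\times[0,T]$. At a maximum point, $(a,b)=(x-x',z-z')/\eta$ belongs to $D^-\Psi(x',z')$. It is therefore bounded independently of $\eta$. If $t>0$, then \eqref{mar}, \eqref{slice} and \eqref{ker} give
\[
\kappa'\le\Da u^\ep(x,t)-\Da\bar u(z,t)\le\bar H(-b-\eta D\langle z\rangle)-H(x/\ep,a)\le\kappa+o(1)
\]
as $\eta\to0$. So $t=0$ for small $\eta$, and the maximum is at most
\[
\varphi(x)-\varphi(z)-\Psi(x',z')\le\delta+O(\eta).
\]
Now evaluate the function at $x=z=x'=z'$, and let $\eta\to0$ and $\kappa'\to\kappa$.
\end{proof}

The lower bounds come from the fact that, through \eqref{mar}, the initial datum acts as a running cost at all later times.

\begin{lemma}\label{low}
Let $\varphi(x)=\min\{|x|,1\}$ and suppose that $\bar H\ge0$. Let $\la>0$ and $0<\ell\le1$. Let $w\le\varphi/2$ be bounded and Lipschitz, and suppose that in the viscosity sense
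\[
H(x/\ep,Dw)\le0\ \text{ in }\R^n,\qquad H(x/\ep,Dw)\le-\la\ \text{ in }B(0,\ell).
\]
Then
\[
u^\ep(0,T)-\bar u(0,T)\ge w(0)+\kappa\tau(T),\qquad\kappa:=\min\Big\{\la,\frac{\ell}{2\Gamma(1-\al)T^\al}\Big\}.
\]
\end{lemma}

\begin{proof}
The function $\varphi$ is a supersolution of \eqref{E0}, so $\bar u(0,T)\le0$. Put $W=w+\kappa\tau$ for $t>0$ and $W=\varphi$ for $t\le0$. This function is upper semicontinuous, and for $0<t\le T$
\[
\Da W=\kappa+\frac{w-\varphi}{\Gamma(1-\al)t^\al}\le\kappa-\frac{\varphi}{2\Gamma(1-\al)T^\al}.
\]
The right side is at most $\la$ everywhere, and at most $0$ outside $B(0,\ell)$. Hence $W$ is a subsolution of \eqref{E}, and $W\le u^\ep$ by Lemma \ref{cp}.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec:1}

The estimate without memory is the main theorem of \cite{TY}.

\begin{lemma}\label{TY}
Let $H\in C(\T^n\times\R^n)$ be convex and coercive in $p$. Let $S^\ep_s$ and $\bar S_s$ be the solution operators of $v_s+H(x/\ep,Dv)=0$ and $v_s+\bar H(Dv)=0$. Then
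\[
\|S^\ep_sf-\bar S_sf\|_\infty\le C\ep
\]
for all $s\ge0$ and all bounded $L$-Lipschitz $f$, where $C$ depends only on $n$, $H$ and $L$.
\end{lemma}

With Theorem \ref{thm3} in mind, we carry out the iteration for a general $F$. Assume that $F$ satisfies the hypotheses of Lemma \ref{reg} and is convex in $p$. Let $u$ be the solution given by that lemma. Choose $K$ and $M$ such that
\begin{equation}\label{KM}
|F(x,t,p)-F(x,t',p)|\le K|\tau(t)-\tau(t')|,\qquad|F|\le M\ \text{ for }|p|\le L .
\end{equation}
This is possible because $g$ is a smooth function of $\tau$. If $F$ does not depend on $t$, we take $K=0$.

For frozen $t$, let $S^t_s$ be the solution operator of $v_s+F(x,t,Dv)=0$. It preserves order and commutes with the addition of constants. It also satisfies $|S_s^tf-f|\le Ms$ for bounded $L$-Lipschitz $f$. We write $u(t)=u(\cdot,t)$.

\begin{lemma}\label{two}
Let $h>0$, and put $z(t)=S_h^t[u(t)]$ and $E(t)=Kh^2+M\beta_h(t)$. For $t\in(0,T]$,
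\[
u(t)\le S_h^t[P_hu(t)]+E(t),\qquad P_hz(t)\le u(t)+E(t).
\]
\end{lemma}

\begin{proof}
Let $q$ be a bounded measurable $\R^n$-valued function of time. By Jensen's inequality, \eqref{KM} and the bound $\tau-P_s\tau\le s$,
\begin{equation}\label{jen}
F(x,t,P_sq(t))\le P_s\big[F(x,\cdot,q(\cdot))\big](t)+Kh\qquad\text{for }0\le s\le h .
\end{equation}
Below, $o(1)$ denotes a quantity that tends to $0$ uniformly as $\eta\to0$.

\emph{The first inequality.} Let $u^\eta$ be the mollification of $u$ in $x$ at scale $\eta$. Equation \eqref{slice} holds almost everywhere in $x$. By convexity,
\[
\Da u^\eta+F(x,t,Du^\eta)\le M(1-\one)+o(1)\qquad\text{on }\R^n\times(-\infty,T].
\]
Fix $t>0$ and put $w(x,s)=P_{h-s}u^\eta(x,t)$. By Lemma \ref{semi} and \eqref{jen},
\[
w_s+F(x,t,Dw)\le M\big(1-P_{h-s}\one(t)\big)+Kh+o(1)\qquad\text{for }0<s<h .
\]
The right side does not depend on $x$, and its integral over $(0,h)$ is $E(t)+o(1)$. The classical comparison principle gives
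\[
u^\eta(t)\le S^t_h[P_hu^\eta(t)]+E(t)+o(1).
\]
Now let $\eta\to0$.

\emph{The second inequality.} Put $V(x,t,s)=S^t_s[u(t)](x)$. This function is Lipschitz in $(x,s)$, uniformly in $t$. By comparison,
\[
|V(x,t,s)-V(x,t',s)|\le|G(t)-G(t')|+sK|\tau(t)-\tau(t')| ,
\]
so $V(x,\cdot,s)\in\mathcal D$. Let $V^\eta$ be its mollification in $(x,s)$, with a one-sided kernel in $s$. By convexity, $V^\eta_s+F(x,t,DV^\eta)\le o(1)$. Set
\[
w(x,t,s)=P_s[V^\eta(x,\cdot,s)](t).
\]
Lemma \ref{semi} gives $w_s+\Da w=P_s[V_s^\eta]$. Hence, by \eqref{jen},
\begin{equation}\label{wsub}
w_s+\Da w+F(x,t,Dw)\le Kh+o(1)\qquad\text{for }t>0,\ 0<s\le h .
\end{equation}

Fix $\gamma>0$ and maximize
\[
Z=w-u-M\beta_s(t)-(Kh+\gamma)s-\eta\langle x\rangle
\]
on $\R^n\times[0,T]\times[0,h]$. Suppose that a maximum point has $t>0$ and $s>0$. There $Z_s\ge0$ and $\Da Z\ge0$, so \eqref{beta} gives
\[
w_s+\Da w-\Da u\ge Kh+\gamma.
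\]
Also, $\Da u+F(x,t,Dw-\eta D\langle x\rangle)\ge0$ by \eqref{slice}. For small $\eta$, the sum of these two inequalities contradicts \eqref{wsub}.

So the maximum is attained where $s=0$ or $t=0$. At $s=0$ we have $w=u+o(1)$. At $t=0$ we have $w\le\varphi+Ms+o(1)$ and $\beta_s=s$. Thus $Z\le o(1)$ everywhere. Take $s=h$, and let $\eta\to0$ and then $\gamma\to0$.
\end{proof}

We now iterate. No periodicity is used in this step.

\begin{lemma}\label{iter}
Let $F$ and $\tilde F$ be as above, with the same $K$, $L$ and $M$. Let $u$ and $\tilde u$ be their solutions with initial datum $\varphi$. Let $h>0$, and suppose that
\[
\|S^t_hf-\tilde S^t_hf\|_\infty\le\omega\qquad\text{for all }t\in(0,T]\text{ and }f\in\{u(t),\tilde u(t)\}.
\]
Then
\[
|u(x,t)-\tilde u(x,t)|\le4Mh+(\omega+2Kh^2)\Big(1+\frac{\tau(t)}h\Big).
\]
\end{lemma}

\begin{proof}
Put $\tilde z(t)=\tilde S^t_h[\tilde u(t)]$ and $d(t)=\sup_x\big(u(x,t)-\tilde z(x,t)\big)$. The function $d$ is bounded and continuous, and $d\le Mh$ for $t\le0$.

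Let $t>0$. The second inequality of Lemma \ref{two}, applied to $\tilde u$, gives
\[
P_hu(t)\le P_h\tilde z(t)+P_hd(t)\le\tilde u(t)+E(t)+P_hd(t).
\]
Inserting this in the first inequality for $u$, we get
\[
u(t)\le S^t_h[\tilde u(t)]+2E(t)+P_hd(t)\le\tilde z(t)+\omega+2E(t)+P_hd(t).
\]
By \eqref{beta}, the function $d^*=(d-Mh)_+$ therefore satisfies
\[
d^*\le P_hd^*+(\omega+2Kh^2)\one+2Mh(\one-P_h\one)\qquad\text{on }(-\infty,T].
\]
When we iterate this inequality $N$ times, the last term telescopes. Using \eqref{beta} again, we obtain
\[
d^*\le P_h^Nd^*+(\omega+2Kh^2)(1+\tau/h)+2Mh .
\]
Moreover, $P^N_hd^*\le\|d^*\|_\infty P_h^N\one\to0$ as $N\to\infty$. Since $u-\tilde u\le d+Mh\le d^*+2Mh$, one half of the estimate follows. The hypotheses are symmetric, so the other half holds too.
\end{proof}

\begin{proof}[Proof of \eqref{r1}]
If $\tau(t)\le\ep$, the estimate follows from \eqref{basic}. Otherwise, apply Lemma \ref{iter} with $F=H(x/\ep,p)$, $\tilde F=\bar H(p)$, $K=0$ and $h=\sqrt{\ep\tau(t)}$. By Lemma \ref{TY} we may take $\omega=C\ep$. The resulting bound is $C\sqrt{\ep\tau(t)}$.
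\end{proof}

In dimension one we use Lemma \ref{kernel} instead. Away from the diagonal, $\Psi$ will be a generating function for the classical action-angle variables.

\begin{lemma}\label{oned}
Let $n=1$, and let $H$ be smooth and coercive with $H_{pp}>0$. For $\kappa\in(0,1]$ and $\sigma=\pm1$, there is a function $\Psi$ satisfying the hypotheses of Lemma \ref{kernel} with $\delta=C\ep\log(2/\kappa)$. The constant $C$ depends only on $R$, the coercivity of $H$, and local bounds for $H$ and $H_p$.
\end{lemma}

\begin{proof}
By the rescaling $\ep\Psi(x/\ep,z/\ep)$, we may take $\ep=1$. After a translation, we may assume that $\mu_0:=\max_y\min_pH(y,p)$ is attained at $y=0$. The cell problem gives $\bar H\ge\mu_0$.

For $\mu>\mu_0$, let $q_-(y,\mu)<q_+(y,\mu)$ be the two roots of $H(y,q)=\mu$. They are smooth. By convexity, $\pm\partial_\mu q_\pm$ is positive and nonincreasing in $\mu$. Put
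\[
W_\pm(x,\mu)=\int_0^xq_\pm(y,\mu)\,dy,\qquad p_\pm(\mu)=W_\pm(1,\mu),\qquad X_\pm=\frac{\partial_\mu W_\pm}{p_\pm'} .
\]
Then $\bar H(p_\pm(\mu))=\mu$ and $X_\pm(x+1,\mu)=X_\pm(x,\mu)+1$. For $x\in[0,1]$ we have $X_\pm=A/(A+B)$, where $A=\int_0^x|\partial_\mu q_\pm|\,dy$ and $B=\int_x^1|\partial_\mu q_\pm|\,dy$ are nonincreasing in $\mu$. It follows that
\begin{equation}\label{angle}
|X_\pm-x|\le1,\qquad|\partial_\mu X_\pm|\le\frac{|A_\mu|+|B_\mu|}{A+B}=-\frac{p_\pm''}{p_\pm'} .
\end{equation}

\emph{Away from the diagonal.} Let $\mu_*=\mu_0+\kappa$, and fix $\mu_1\ge\mu_0+2$ with $\pm p_\pm(\mu_1)\ge R$. Define
\begin{align*}
\ell_\pm(x,z,\mu)&=\sigma\big(W_\pm(x,\mu)-p_\pm(\mu)z\big),\\
\Phi_\pm(\mu)&=\int_{\mu_*}^\mu|p'_\pm(r)|\Big(3+r-\mu_*+\log\frac{p_\pm'(\mu_*)}{p'_\pm(r)}\Big)dr,\\
\Psi_\pm(x,z)&=\max_{\mu_*\le\mu\le\mu_1}\big\{\ell_\pm(x,z,\mu)-\Phi_\pm(\mu)\big\}.
\end{align*}
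The $\mu$-derivative of $\ell_\pm-\Phi_\pm$, divided by $|p_\pm'|$, is
\[
\pm\sigma(X_\pm-z)-3-(\mu-\mu_*)-\log\frac{p_\pm'(\mu_*)}{p'_\pm(\mu)} .
\]
By \eqref{angle}, this expression is strictly decreasing in $\mu$. So the maximizer $\mu$ is unique, and it equals $\mu_*$ when $\pm\sigma(x-z)\le2$. Consequently $\Psi_\pm$ is $C^1$, with gradient $\sigma(q_\pm(x,\mu),-p_\pm(\mu))$. The left side of \eqref{ker} therefore vanishes for $\Psi_\pm$.

We have $\kappa|p'_\pm(\mu_*)|\le\int_{\mu_0}^{\mu_*}|p_\pm'|\le C$ and $|p'_\pm(\mu_1)|\ge1/C$. Hence $\Phi_\pm\le C\log(2/\kappa)$. Choosing $\mu=\mu_1$ gives
\begin{equation}\label{grow}
\Psi_\pm\ge R|x-z|-C\log(2/\kappa)\qquad\text{where }\pm\sigma(x-z)\ge0 .
\end{equation}

\emph{Near the diagonal.} From now on $\mu=\mu_*$. Let $Q=\max\{\ell_+,\ell_-\}$. If an integer $j$ lies between $x$ and $z$, then
\[
\sigma(\ell_+-\ell_-)=\int_j^x(q_+-q_-)\,dy+(p_+-p_-)(j-z)
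\]
has the sign of $x-z$. Thus $Q=\ell_\pm$ where $\pm\sigma(x-z)>1$.

If $\sigma=-1$, put $\Psi_0=Q$. For $(a,b)\in D^-\Psi_0(x,z)$ we have $-a\in[q_-,q_+]$. Hence $H(x,-a)\le\mu_*\le\bar H(b)+\kappa$, which is \eqref{ker}.

If $\sigma=1$, put
\[
\Psi_0(x,z)=\min_{j\in\Z}\{Q(x,j)+Q(j,z)\}.
\]
The minimum is attained because $p_+>p_-$. Since $\ell_\pm(x,j)+\ell_\pm(j,z)=\ell_\pm(x,z)$, we have $\Psi_0\ge Q$. Equality holds if an integer lies between $x$ and $z$. Let $(a,b)\in D^-\Psi_0(x,z)$, and let $j$ be a minimizer. Then $-b\in[p_-,p_+]$, so $\bar H(-b)\le\mu_*$. If $x\ne j$, then $a\in\{q_-,q_+\}$ and $H(x,a)=\mu_*$. If $x=j$, then $H(x,a)\ge\mu_0$ by our choice of origin. In both cases \eqref{ker} holds.

\emph{Gluing.} Let $\Psi=\Psi_\pm$ on $\{\pm\sigma(x-z)>1\}$ and $\Psi=\Psi_0$ on $\{|x-z|<2\}$. These open sets cover the plane, and the definitions agree on the overlaps. The function $\Psi$ is Lipschitz and satisfies \eqref{ker}. The required bounds follow from \eqref{grow} and from $|\Psi_0|\le C$ on $\{|x-z|<2\}$.
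\end{proof}

\begin{proof}[Proof of \eqref{r2}]
For $H$ as in Lemma \ref{oned}, apply Lemma \ref{kernel} with $\kappa=\min\{1,\ep/t^\al\}$.

For a general convex $H$, mollify it at scale $\eta$ and add $\eta|p|^2$. The resulting Hamiltonians $H_\eta$ are uniformly coercive and have uniform local Lipschitz bounds in $p$. So the constants in \eqref{basic} and Lemma \ref{oned} do not depend on $\eta$. As $\eta\to0$, we have $H_\eta\to H$ and $\bar H_\eta\to\bar H$ locally uniformly. By Lemma \ref{cp} the corresponding solutions converge, and \eqref{r2} passes to the limit.
\end{proof}

\begin{proof}[Proof of Example \ref{ex1}]
We write $T$ for the given time.

(a) The cell problem has a solution that depends only on $y_n$. Hence
\[
\bar H(p)\ge\max_{y_n}\tfrac12(p_1+\cos2\pi y_n)^2-\tfrac12\ge0.
\]
Put $\ell=\sqrt{\ep T^\al}$, $b=\cos(2\pi x_n/\ep)$, and
\[
w(x)=-\frac\ep{10}\Big(1+b\tanh\frac{x_1}\ell\Big)\le0,\qquad\theta=\frac{\ep}{10\,\ell\cosh^2(x_1/\ell)}\le\frac1{10}.
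\]
Then $w_{x_1}=-\theta b$ and $w_{x_n}^2\le\frac{\pi^2}{25}(1-b^2)\le(1-\theta)(1-b^2)$. Therefore
\[
2H(x/\ep,Dw)=(1-\theta)^2b^2+w_{x_n}^2-1\le-\theta .
\]
In $B(0,\ell)$ we have $\theta/2\ge\la:=\ep/(50\ell)$. Lemma \ref{low} now applies, with $w(0)=-\ep/10$ and $\kappa\ge c_\al\sqrt{\ep/T^\al}$.

(b) We have $\bar H(0)=0$, so $\bar u=0$. The function
\[
W(x,t)=\frac{\ep\tau(t)}{10\tau(T)}\cos^2\frac{\pi x}\ep
\]
satisfies $\Da W+\frac12W_x^2\le(\frac1{10}+\frac{\pi^2}{50})\cos^2(\pi x/\ep)$ for $t\le T$. It is thus a subsolution of \eqref{E}, and $u^\ep(0,T)\ge\ep/10$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec:2}

\begin{lemma}\label{corr}
For $\la\in(0,1]$ there is a function $v(y,p)$ on $\T^n\times\{|p|\le R\}$ such that $|v|+|D_yv|\le C$ and, in the viscosity sense,
\[
\bar H(p)-C\la\le H(y,p+D_yv)\le\bar H(p)+C\la .
\]
Moreover, $v$ is $\Lambda$-Lipschitz in $p$, where $\Lambda=C/\la$ in general and $\Lambda=1$ if $n=1$.
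\end{lemma}

\begin{proof}
Let $v^\la(\cdot,p)$ solve $\la v^\la+H(y,p+Dv^\la)=0$ on $\T^n$. The standard estimates \cite{CDI,Tr} are
\[
|Dv^\la|\le C,\qquad|\la v^\la+\bar H(p)|\le C\la,\qquad\la|v^\la(y,p)-v^\la(y,p')|\le C|p-p'| .
\]
So $v(y,p)=v^\la(y,p)-v^\la(0,p)$ has the stated properties with $\Lambda=C/\la$.

For $n=1$ we use the order-preserving property familiar from scalar conservation laws. Let $p<p'$. We claim that
\[
W(y)=(p'-p)y+v^\la(y,p')-v^\la(y,p)
\]
is nondecreasing on $\R$. Otherwise there are $a<c<b$ with $W(a)>W(c)>W(b)$. Since $W(\pm\infty)=\pm\infty$, the maximum of $W$ on $(-\infty,c]$ and its minimum on $[c,\infty)$ are attained, and not at $c$.

Doubling the variables gives a maximum point $y_1<c$ at which $v^\la(y_1,p')\le v^\la(y_1,p)$. It also gives a minimum point $y_2>c$ at which the reverse inequality holds. Then
\[
W(y_1)\le(p'-p)y_1<(p'-p)y_2\le W(y_2),
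\]
although $W(y_1)>W(c)>W(y_2)$. This proves the claim.

For $y\in[0,1]$ it follows that $0\le W(y)-W(0)\le p'-p$. Hence $|v(y,p')-v(y,p)|\le p'-p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Fix $t$ and write $\tau=\tau(t)$. By \eqref{basic} we may assume that $\tau\ge\ep$. Put $\la=(\ep/\tau)^{\gamma_n}$ and
\[
\chi(\xi)=R\sqrt{\la^2\tau^2+|\xi|^2},\qquad\Psi(x,z)=\chi(x-z)+\sigma\ep\,v\Big(\frac x\ep,\sigma D\chi(x-z)\Big).
\]
Since $\ep\le\la\tau$, the function $\Psi$ differs from $R|x-z|$ by at most $C\la\tau$. The map $\xi\mapsto\ep v(y,\sigma D\chi(\xi))$ has Lipschitz constant at most $\theta:=\ep\Lambda R/(\la\tau)$. By the choice of $\la$, we have $\theta\le C\la$ in every dimension.

We check \eqref{ker} with $\kappa=C\la$ for $\sigma=1$. Let $\psi\in C^1$ touch $\Psi$ from below at $(x_0,z_0)$ with gradient $(a,b)$, and let $p=D\chi(x_0-z_0)$. Varying $z$ gives $|b+p|\le\theta$. Varying $x$ shows that
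\[
\ep v(x/\ep,p)+\chi(x-z_0)-\psi(x,z_0)+\theta|x-x_0|+|x-x_0|^2
\]
has a strict local minimum at $x_0$. Replace the term $\theta|x-x_0|$ by $\theta(\eta^2+|x-x_0|^2)^{1/2}$, use the supersolution property of $v$, and let $\eta\to0$. We obtain a vector $\xi$ with $|\xi|\le\theta$ such that
\[
H(x_0/\ep,a+\xi)\ge\bar H(p)-C\la .
\]
All the momenta here are bounded by $C$. The local Lipschitz continuity of $H$ and $\bar H$ therefore gives \eqref{ker}.

For $\sigma=-1$, the same argument uses the subsolution property of $v$. Lemma \ref{kernel} now yields $|u^\ep(x,t)-\bar u(x,t)|\le C\la\tau$, which is the desired estimate.
\end{proof}

\begin{proof}[Proof of Example \ref{ex2}]
Write $\hat p=p$ if $n=1$, and $\hat p=p-p_ne_n$ if $n\ge2$. We shall choose points $m_j=\hat m_j$ and numbers $0<\la_j\le R_j/8$ with $\la_j\to0$. The segments
\[
I_j=m_j+[-R_j,R_j]e_1
\]
will lie in $B(0,1/2)$, and their open $2\la_j$-neighborhoods will be disjoint. Define
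\[
H(y,p)=(|p|-2)_+-\sum_j\big(\la_j-\operatorname{dist}(\hat p,I_j)\big)_+\sin^2\pi\Big(y_n-\frac{p_1}{\la_j}\Big).
\]
The terms of the sum are uniformly Lipschitz and have disjoint supports, so $H$ is Lipschitz. For $|p|\le2$ we have $H\le0$, and
\begin{equation}\label{res}
H(y,p)=-\la_j\quad\text{if also }\hat p\in I_j\text{ and }p_1/\la_j-y_n\in\tfrac12+\Z .
\end{equation}

\emph{Step 1: $\bar H\ge0$.} This is clear at $p$ unless $\operatorname{dist}(\hat p,I_j)<\la_j$ for some $j$, so suppose that this holds.

If $n\ge2$, the cell problem has a solution that depends only on $y_n$. Hence $\bar H(p)\ge-\la_j\sin^2\pi(y_n-p_1/\la_j)$ for almost every $y_n$, and so $\bar H(p)\ge0$.

If $n=1$, let $v$ be periodic with $v'(y)=\la_j(\{y-c\}-\frac12)$. Here $\{\cdot\}$ is the fractional part and $c=p/\la_j-\frac12$. At points of differentiability we have $y-(p+v')/\la_j\in\Z$, so the $j$th term of the sum vanishes. The other terms vanish because $|v'|\le\la_j/2$. At the remaining points $v'$ jumps down, so $D^-v$ is empty. Thus $H(y,p+v')\ge0$ in the viscosity sense, and $\bar H(p)\ge0$.

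\emph{Step 2: subsolutions.} Put $\ep_j=2\la_j^2/R_j$ if $n=1$, and $\ep_j=\la_j^3/R_j$ if $n\ge2$. We claim that there is $c=c(\al,t)>0$ such that, for large $j$,
\begin{equation}\label{claim}
u^\ep(0,t)-\bar u(0,t)\ge c\la_j\qquad\text{whenever }\ep\ge\ep_j .
\end{equation}
It suffices to find $w$ as in Lemma \ref{low}, with $\la=\ell=\la_j$ and $w(0)\ge-\la_j^2$.

For $n=1$, choose $p_0\in\la_j(\frac12+\Z)$ with $|p_0-m_j|\le\la_j$. Let
\[
w(x)=p_0x+\frac{\la_jx^2}{2\ep}\qquad\text{for }|x|\le\la_j,
\]
and extend $w$ continuously by constants. For $|x|<\la_j$ we have $w'\in I_j$, and \eqref{res} applies. Also $|w'|\le1/2$ and $w\le\varphi/2$.

For $n\ge2$, put $\rho=2\la_j/R_j$ and
\begin{gather*}
\Sigma(x)=\{\pm R_j\}\cup\Big\{s\in(-R_j,R_j):\frac{m_j\cdot e_1+s}{\la_j}-\frac{x_n}\ep\in\frac12+\Z\Big\},\\
w_0(x)=m_j\cdot x+\max_{s\in\Sigma(x)}\Big(sx_1-\frac\rho2s^2\Big).
\end{gather*}
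The elements of $\Sigma(x)$ are affine functions of $x_n$ truncated to $[-R_j,R_j]$. So $w_0$ is locally Lipschitz. Also $w_0\le|x|/2$, because $I_j\subset B(0,1/2)$.

A maximizer $s$ is a point of $\Sigma(x)$ nearest to $x_1/\rho$. If $s=\pm R_j$, then $w_0$ is touched from below at $x$ by an affine function with gradient $m_j+se_1$. If $|s|<R_j$, then $s$ has neighbors in $\Sigma(x)$ within $\la_j$ on both sides, so $|x_1/\rho-s|\le\la_j/2$. In that case $w_0$ is touched from below by a smooth function with gradient
\[
m_j+se_1+\frac{\la_j}\ep(x_1-\rho s)e_n,\qquad\text{where }\Big|\frac{\la_j}\ep(x_1-\rho s)\Big|\le\frac{\la_j^3}{R_j\ep}\le1 .
\]
A test function touching $w_0$ from above at $x$ must have the same gradient. In particular $|Dw_0|\le2$.

If $|x|<\la_j$, then $|x_1/\rho|<R_j/2$. Hence $|s|<R_j$, and \eqref{res} gives $H(x/\ep,Dw_0)\le-\la_j$. Moreover, $|w_0|\le\la_j$ in this ball, and $w_0(0)\ge-\rho\la_j^2/8\ge-\la_j^2$. The truncation $w$ of $w_0$ to $[-\frac12,\frac12]$ has all the required properties. This proves \eqref{claim}.

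\emph{Step 3: parameters.} For $n\ge3$, take
\[
\la_j=4^{-j},\qquad R_j=1/4,\qquad m_j=4\la_je_2\qquad(j\ge3).
\]
For small $\ep$, apply \eqref{claim} with the least $j$ such that $4\la_j^3\le\ep$. This proves (a).

For $n\le2$, take $R_j=4^{-j}$ and $m_j=4R_je_1$ for $j\ge2$. Choose $\la_j\le R_j/8$ so small that $\omega(\ep_j)\le R_j$. By \eqref{claim}, the quotient in (b) at $\ep=\ep_j$ is at least $c'R_j^{\gamma_n-1}$ with $c'>0$. This tends to infinity.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{sec:3}

We combine Lemma \ref{iter} with the iteration of \cite{MN} in its original form. We use two facts from that paper, both under the assumptions of Theorem \ref{thm3}.
\begin{itemize}
\item The $\bar H_i$ satisfy the same assumptions as the $H_i$ \cite[Lemma 2.1]{MN}.
\item With the ordinary time derivative in place of $\Da$, the homogenization error at times less than $\sqrt\ep$ is at most $C\ep$. The constant depends only on $n$, the Hamiltonians, and a $W^{1,\infty}$ bound for the data \cite[Theorem 1]{MN}.
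\end{itemize}

Let $C_0$ bound all the $|H_i|$ for $|p|\le\max_j\|D\varphi_j\|_\infty$, and define $G$ and $g$ by \eqref{G}. Choose $L\ge\max_j\|D\varphi_j\|_\infty$ such that $H_i>g(T)$ whenever $|p|>L$ and $|\bu|\le\max_j\|\varphi_j\|_\infty+G(T)$. Let $\mathcal K$ be the set of maps $\bv:\R^n\times[0,T]\to\R^m$ with
\[
v_i(\cdot,0)=\varphi_i,\qquad|Dv_i|\le L,\qquad|\bv(x,t)-\bv(x,t')|\le|G(t)-G(t')| .
\]
For $\bv\in\mathcal K$, the Hamiltonians $H_i(x,x/\ep,p,\bv(x,t))$ satisfy the hypotheses of Lemma \ref{reg}. The corresponding solutions form an element $\mathcal T\bv$ of $\mathcal K$.

\begin{lemma}\label{picard}
The systems \eqref{S} and $(\bar{\mathrm S})$ have unique BUC solutions, which belong to $\mathcal K$. For every $\bv\in\mathcal K$,
\[
\|\bu^\ep-\bv\|_\infty\le\|\mathcal T\bv-\bv\|_\infty\sum_{k\ge0}\Theta^k\tau_k(T).
\]
\end{lemma}

\begin{proof}
Suppose that $|\bv-\bv'|\le A\tau_k$. Then the frozen Hamiltonians differ by at most $\Theta A\tau_k$. Since $\Da\tau_{k+1}=\tau_k$, Lemma \ref{cp} gives $|\mathcal T\bv-\mathcal T\bv'|\le\Theta A\tau_{k+1}$. By induction,
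\[
|\mathcal T^{k+1}\bv-\mathcal T^k\bv|\le\Theta^k\tau_k\|\mathcal T\bv-\bv\|_\infty .
\]
The series $\sum_k\Theta^k\tau_k(T)$ converges, and $\mathcal K$ is closed under uniform convergence. So $\mathcal T^k\bv$ converges to a fixed point $\bu^\ep\in\mathcal K$, which satisfies the stated bound.

Since $\bu^\ep$ is Lipschitz in $x$, Lemma \ref{cp} also compares it with any BUC solution $\mathbf w$. The same induction gives $|\mathbf w-\bu^\ep|\le\Theta^k\tau_k\|\mathbf w-\bu^\ep\|_\infty$ for all $k$. Hence $\mathbf w=\bu^\ep$. The argument applies equally to $(\bar{\mathrm S})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
By Lemma \ref{picard}, it is enough to prove that $\|\mathcal T\bar\bu-\bar\bu\|_\infty\le C\sqrt\ep$. Fix $i$. The functions $(\mathcal T\bar\bu)_i$ and $\bar u_i$ solve \eqref{F} with the Hamiltonians
\[
F=H_i\big(x,x/\ep,p,\bar\bu(x,t)\big),\qquad\tilde F=\bar H_i\big(x,p,\bar\bu(x,t)\big).
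\]
These satisfy \eqref{KM} with $K$ and $M$ independent of $\ep$.

Let $h=\sqrt\ep/2$. Fix $t$, and let $f$ be either of the two solutions at time $t$. Consider the following system of $m+1$ equations with the ordinary time derivative. The first $m$ equations have Hamiltonian $(|p|-L)_+$ and data $\bar u_j(\cdot,t)$. The last has Hamiltonian $H_i(x,y,p,(u_1,\dots,u_m))$ and datum $f$.

The first $m$ components are stationary. So at time $h$ the last component is $S^t_hf$, and the last component of the homogenized system is $\tilde S^t_hf$. The Hamiltonians of this system do not depend on $t$, and its data are bounded in $W^{1,\infty}$ uniformly in $t$ and $\ep$. The second fact quoted above gives
\[
\|S^t_hf-\tilde S^t_hf\|_\infty\le C\ep .
\]
Lemma \ref{iter} now yields
\[
|(\mathcal T\bar\bu)_i-\bar u_i|\le4Mh+(C\ep+2Kh^2)\Big(1+\frac{\tau(T)}h\Big)\le C\sqrt\ep .\qedhere
\]
\end{proof}

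\begin{thebibliography}{99}

\bibitem{B} D. Burago, \emph{Periodic metrics}, Adv. Soviet Math. 9 (1992), 205--210.

\bibitem{CDMI} F. Camilli, R. De Maio, E. Iacomini, \emph{A Hopf--Lax formula for Hamilton--Jacobi equations with Caputo time-fractional derivative}, J. Math. Anal. Appl. 477 (2019).

\bibitem{CDI} I. Capuzzo-Dolcetta, H. Ishii, \emph{On the rate of convergence in homogenization of Hamilton--Jacobi equations}, Indiana Univ. Math. J. 50 (2001), 1113--1129.

\bibitem{CRT} A. Ciomaga, A. Rodr\'iguez-Paredes, E. Topp, \emph{$C^{\sigma+\alpha}$ regularity for fractional Hamilton--Jacobi equations, and rates of convergence in periodic homogenization}, arXiv:2610.16211.

\bibitem{C} W. Cooperman, \emph{A near-optimal rate of periodic homogenization for convex Hamilton--Jacobi equations}, Arch. Ration. Mech. Anal. 245 (2022), 809--817.

\bibitem{GN} Y. Giga, T. Namba, \emph{Well-posedness of Hamilton--Jacobi equations with Caputo's time fractional derivative}, Comm. Partial Differential Equations 42 (2017), 1088--1120.

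\bibitem{HJ} Y. Han, J. Jang, \emph{Rate of convergence in periodic homogenization for convex Hamilton--Jacobi equations with multiscales}, Nonlinearity 36 (2023), 5279--5297.

\bibitem{He} G. A. Hedlund, \emph{Geodesics on a two-dimensional Riemannian manifold with periodic coefficients}, Ann. of Math. 33 (1932), 719--739.

\bibitem{KV} V. Kolokoltsov, M. Veretennikova, \emph{A fractional Hamilton Jacobi Bellman equation for scaled limits of controlled continuous time random walks}, Commun. Appl. Ind. Math. 6 (2014).

\bibitem{LPV} P.-L. Lions, G. Papanicolaou, S. R. S. Varadhan, \emph{Homogenization of Hamilton--Jacobi equations}, unpublished, 1987.

\bibitem{LWZ} G. Liu, Z. Wang, J. Zhang, \emph{Convergence rate of periodic homogenization for Hamilton--Jacobi equations with supercritical viscosity}, arXiv:2611.20638.

\bibitem{Ma} A. Madansky, \emph{Inequalities for stochastic linear programming problems}, Management Sci. 6 (1960), 197--204.

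\bibitem{MN} H. Mitake, P. Ni, \emph{Rate of convergence for homogenization of nonlinear weakly coupled Hamilton--Jacobi systems}, J. Differential Equations 440 (2025), 113442.

\bibitem{MS} H. Mitake, S. Sato, \emph{On the rate of convergence in homogenization of time-fractional Hamilton--Jacobi equations}, arXiv:2303.02923.

\bibitem{MTY} H. Mitake, H. V. Tran, Y. Yu, \emph{Rate of convergence in periodic homogenization of Hamilton--Jacobi equations: the convex setting}, Arch. Ration. Mech. Anal. 233 (2019), 901--934.

\bibitem{RT} A. Rodr\'iguez-Paredes, E. Topp, \emph{Rates of convergence in periodic homogenization of nonlocal Hamilton--Jacobi--Bellman equations}, arXiv:2012.02908.

\bibitem{ToY} E. Topp, M. Yangari, \emph{Existence and uniqueness for parabolic problems with Caputo time derivative}, J. Differential Equations 262 (2017), 6018--6046.

\bibitem{Tr} H. V. Tran, \emph{Hamilton--Jacobi Equations: Theory and Applications}, Grad. Stud. Math. 213, Amer. Math. Soc., 2021.

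\bibitem{TY} H. V. Tran, Y. Yu, \emph{Optimal convergence rate for periodic homogenization of convex Hamilton--Jacobi equations}, arXiv:2112.06896.

\end{thebibliography}

\end{document}
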